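\documentclass[10pt]{amsart}
\usepackage{fullpage,amssymb,url,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\In}{\operatorname{In}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\mathrm{id}}

\title{Finite simple braces with prescribed automorphism group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every finite group is the automorphism group of a finite simple brace, by constructing regular subgroups of holomorphs of abelian groups and computing their normalizers. The brace can be chosen to contain any given finite brace. Every finite set of at least two primes occurs as the set of prime divisors of its size. As an application, we show that every finite skew brace is a retract of a finite skew brace with trivial automorphism group.
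\end{abstract}

\maketitle

\section{Introduction}

Drinfeld \cite{Drinfeld} proposed the study of \emph{set-theoretical solutions} of the Yang--Baxter equation, that is, of maps $r:X\times X\to X\times X$ satisfying
\[
(r\times \id)(\id\times r)(r\times \id)=(\id\times r)(r\times \id)(\id\times r).
\]
The non-degenerate involutive solutions are governed by Rump's \emph{braces} \cite{Rump}. The \emph{skew braces} of Guarnieri and Vendramin \cite{GV} play the same role for solutions that need not be involutive. A skew brace is a set $B$ with two group operations $+$ and $\circ$ related by
\[
a\circ(b+c)=a\circ b-a+a\circ c,
\]
and it is a brace when $+$ is commutative.

The group $\Aut(B)=\Aut(B,+)\cap\Aut(B,\circ)$ appears in both of the main uses of these structures. It decides which of the solutions built from a given brace are isomorphic \cite{BCJ}. Its index in $\Aut(B,\circ)$ is the number of Hopf--Galois structures attached to a finite skew brace \cite{SV}. This leads to the problem of deciding which finite groups are automorphism groups of finite braces, and in particular of the simple ones. For graphs, Frucht \cite{Frucht} showed that every finite group occurs. For groups there are obstructions: for example, a group with more than two elements has a non-trivial automorphism.

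Previous work on this problem concerns the trivial group. Tsang \cite{Tsang} proved that the obstruction just mentioned persists in several families of skew braces. She also constructed, for every odd prime $p$, a skew brace of size $2p^3$ with trivial automorphism group. The preprint \cite{qp3} continues this work with skew braces of size $qp^3$. Both papers leave open the description of the skew braces with trivial automorphism group. Simple braces have been studied separately. The first non-trivial finite examples are due to Bachiller \cite{Bachiller}, large families were constructed in \cite{BCJO,abundance}, and every finite abelian group embeds in the additive group of a finite simple brace \cite{everyabelian}. We know of no earlier result realizing all finite groups, even among arbitrary skew braces.

We solve the realization problem. Let $H$ be a finite group acting by automorphisms on a finite brace $C$. Let $\pi$ be a finite set of at least two primes that contains the prime divisors of $|C|$. Theorem \ref{main} provides arbitrarily large finite \emph{simple} braces $B$ containing $C$, whose size has exactly the prime divisors in $\pi$, such that the action on $C$ extends to an isomorphism
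\[
H\cong \Aut(B).
\]
In particular, every finite group is the automorphism group of a simple brace of size $p^aq^b$, for any two distinct primes $p,q$ chosen in advance.

We work with regular subgroups of the holomorph, following \cite{GV}. Our main tool is Lemma \ref{construction}, which adds a twisting term to the asymmetric product of Catino, Colazzo and Stefanelli \cite{CCS}. The asymmetric product of a module $T$ by a brace always has the automorphism induced by $t\mapsto -t$, and the twist removes it. The proof passes through a chain of braces $C\subseteq D\subseteq S\subseteq E\subseteq B$, as in the table below. The braces are very large, and we make no attempt to minimize them.

\begin{center}
\medskip
\begin{tabular}{c|l|c}
Brace & Main property & Section\\
\hline
$D$ & no non-zero element is fixed by the $\lambda$-action & \ref{sec:D}\\
$S$ & simple, without inner automorphisms & \ref{sec:S}\\
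$E$ & a wreath product of two such simple braces & \ref{sec:E}\\
$B$ & simple, with automorphism group $H$ & \ref{sec:B}, \ref{sec:aut}
\end{tabular}
\medskip
\end{center}

In Section \ref{sec:rigid} we return to the setting of \cite{Tsang,qp3}. We determine the possible sets of prime divisors of the size of a skew brace with trivial automorphism group. We do not classify these skew braces, but we show that every finite skew brace is a retract of one of them.

\section{Preliminaries}

All groups, modules and skew braces are finite. The two operations of a skew brace $B$ have the same neutral element $0$, and $a^{-1}$ denotes the inverse of $a$ in $(B,\circ)$. We put
\[
\lambda_a(x)=-a+a\circ x,\qquad a*x=\lambda_a(x)-x.
\]
Then $\lambda$ is an action of $(B,\circ)$ on $(B,+)$ by automorphisms, and $\Fix(B)$ denotes its set of fixed points. A \emph{left ideal} is a $\lambda$-invariant subgroup of $(B,+)$, and an \emph{ideal} is a left ideal which is normal in both groups. A non-zero skew brace is \emph{simple} if it has no ideals other than $0$ and itself.

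In a brace, $\ker\lambda$ is an ideal, and $a*x$ lies in an ideal $I$ whenever $a$ or $x$ does. An abelian group is regarded as a brace by setting $a\circ b=a+b$.

If $A$ and $W$ are skew braces and $(A,\circ)$ acts on $W$ by automorphisms, the \emph{semidirect product} $W\rtimes A$ is the skew brace with additive group $(W,+)\times(A,+)$ and multiplicative group $(W,\circ)\rtimes(A,\circ)$. In it,
\[
\lambda_{(w,a)}(w',a')=(\lambda_w(aw'),\lambda_a(a')).
\]
See \cite{CJO,SV} for these facts.

\subsection{Automorphisms and regular subgroups}

We regard the holomorph $\Hol(A)$ of a group $(A,+)$ as the group of maps $x\mapsto y+\alpha(x)$ with $y\in A$ and $\alpha\in\Aut(A)$. We call $\alpha$ the \emph{linear part} of such a map.

\begin{theorem}\cite[Theorem 4.2, Proposition 4.3]{GV}\label{regular}
Let $G$ be a regular subgroup of $\Hol(A)$, and let $g_a\in G$ be the element sending $0$ to $a$. Then $a\circ x=g_a(x)$ defines a skew brace on $A$, and $a\mapsto g_a$ is an isomorphism $(A,\circ)\to G$. Every skew brace with additive group $A$ arises in this way. The linear part of $g_a$ is $\lambda_a$, and the automorphisms of the skew brace are the automorphisms of $(A,+)$ that normalize $G$.
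\end{theorem}

Let $\In(B)$ be the set of all $a\in B$ such that $x\mapsto a\circ x\circ a^{-1}$ is additive. It is a subgroup of $(B,\circ)$. We say that $B$ has \emph{no inner automorphisms} if $\In(B)=0$.

\begin{lemma}\label{inner}
Let $B$ be a skew brace and let $G\leq\Hol(B,+)$ be its regular subgroup.
\begin{itemize}
\item[(1)] $\In(B)=0$ if and only if $G$ has trivial centralizer in $\Hol(B,+)$.
\item[(2)] If $B$ is a brace, then $a\in \In(B)$ if and only if $x\mapsto x*a$ is additive. In particular, $\Fix(B)\subseteq\In(B)$.
\end{itemize}
\end{lemma}

\begin{proof}
The permutations of $B$ that centralize $G$ are the maps $x\mapsto x\circ a=a\circ(a^{-1}\circ x\circ a)$. Conjugation fixes $0$, so such a map lies in the holomorph exactly when $a\in\In(B)$. This proves (1). In a brace $x\circ a=a+x+x*a$, which gives (2).
\end{proof}

\subsection{Twisted asymmetric products}

Let $H$ be a group. An \emph{$H$-brace} is a brace $C$ with an action of $H$ by automorphisms, not necessarily faithful. The group $\Gamma(C)=(C,\circ)\rtimes H$ acts on $C$ through the holomorph. For $\gamma=gh$ with $g\in C$ and $h\in H$, we write this action and its linear part as
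\[
\gamma\cdot c=g\circ h(c),\qquad \lambda_\gamma(c)=\lambda_g(h(c)).
\]

Let $T$ be a $\Gamma(C)$-module and let $M$ be a subgroup of $(C,+)$. We consider maps $b:T\times T\to M$ and $\nu:T\times C\to M$ subject to the following conditions.
\begin{itemize}
\item[(T1)] $b$ is symmetric and biadditive, and $\nu(t,c)$ is additive in $t$.
\item[(T2)] $\nu_1(t,c):=\nu(t,c)-\nu(t,0)$ is additive in $c$ and vanishes for $c\in M$.
\item[(T3)] $b(\gamma t,\gamma u)=\lambda_\gamma(b(t,u))$ and $\nu(\gamma t,\gamma\cdot c)=\lambda_\gamma(\nu(t,c))$ for all $\gamma\in\Gamma(C)$.
\end{itemize}

\begin{lemma}\label{construction}
Assume \textup{(T1)--(T3)}. There is an $H$-brace $B=B(C,T,b,\nu)$ on the set $T\times C$, with
\[
(t,c)+(u,d)=(t+u,\,c+d+b(t,u)),\qquad h(t,c)=(ht,h(c)),
\]
which has the following properties.
\begin{itemize}
\item[(1)] The map $c\mapsto(0,c)$ identifies the brace $C$ with a left ideal of $B$.
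\item[(2)] The map $t\mapsto \bar t=(t,\nu(t,0))$ is an isomorphism from $T$ onto a normal subgroup $\overline T$ of $(B,\circ)$ with complement $C$. For $g\in C$ we have $g\circ\bar t\circ g^{-1}=\overline{gt}$.
\item[(3)] For $g,c\in C$ and $t,u\in T$,
\begin{equation}\label{formulas}
\lambda_g(u,c)=(gu,\lambda_g(c)),\qquad \bar t*(u,c)=\nu_1(t,c)-b(t,u),\qquad \bar t*\bar u=-b(t,u).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
By (T1), the addition makes $A=T\times C$ an abelian group. For $t\in T$ and $\gamma\in\Gamma(C)$ put
\[
\tau_t(u,c)=(u+t,\,c+\nu(t,c)),\qquad \widehat\gamma(u,c)=(\gamma u,\,\gamma\cdot c).
\]
By (T2), $\nu(t,c)$ depends only on $t$ and $c+M$. Hence $\tau_t\tau_u=\tau_{t+u}$, and each $\tau_t$ is bijective. By (T3), $\widehat\gamma\tau_t\widehat\gamma^{-1}=\tau_{\gamma t}$. Moreover,
\begin{align*}
\tau_t(u,c)&=\bar t+(u,c)+(0,\,\nu_1(t,c)-b(t,u)),\\
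\widehat\gamma(u,c)&=(0,\gamma\cdot0)+(\gamma u,\lambda_\gamma(c)).
\end{align*}
The map $(u,c)\mapsto\nu_1(t,c)-b(t,u)$ is additive on $A$, because $\nu_1(t,-)$ vanishes on the values of $b$. The map $(u,c)\mapsto(\gamma u,\lambda_\gamma(c))$ is additive by (T3). So $\tau_t$ and $\widehat\gamma$ belong to $\Hol(A)$.

The maps $\tau_t\widehat g$ with $t\in T$ and $g\in C$ form a group $G$. We have $\widehat g(0,0)=(0,g)$, and $\tau_t$ maps $\{0\}\times C$ bijectively onto $\{t\}\times C$. Thus $G$ is regular. It is normalized by the additive automorphisms $\widehat h$ for $h\in H$. All the claims now follow from Theorem \ref{regular} and the linear parts displayed above. The last formula in \eqref{formulas} uses $\nu(u,0)\in M$.
\end{proof}

For $\nu=0$ this is the asymmetric product of \cite[Theorem 3]{CCS} with trivial first factor. For $b=\nu=0$ it is the semidirect product $T\rtimes C$.

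\begin{remark}\label{ideals}
Let $I$ be an ideal of $B(C,T,b,\nu)$, let $g\in I\cap C$ and let $u=gt-t$ with $t\in T$. Then $\bar u$ is a commutator of $g$ and $\bar t$, so $\bar u\in I$. By \eqref{formulas}, also $b(T,u)\subseteq I$.
\end{remark}

\subsection{Notation}\label{notation}

Until the end of Section \ref{sec:main} we fix a group $H$ and a finite set $\pi$ of at least two primes. We put $n=\prod_{p\in\pi}p$, and for every $p\in\pi$ we choose a prime $q_p\in\pi\setminus\{p\}$. The set of prime divisors of $|A|$ is denoted by $\pi(A)$. If $A$ is a module or a brace, $A_p$ is its additive Sylow $p$-subgroup and $\langle a\rangle$ is the additive subgroup generated by $a$.

For a power $k>1$ of $p\in\pi$, let
\[
V(k)=\Bigl\{v\in\Z_k^{\,q_p}\,:\,\sum_i v_i=0\Bigr\},\qquad \langle v,w\rangle=\sum_iv_iw_i,
\]
and let $\zeta$ be the cyclic shift of the coordinates. Since $q_p$ is invertible modulo $k$, the module $\Z_k^{q_p}$ is the orthogonal direct sum of $V(k)$ and the constant vectors. So the form on $V(k)$ is non-degenerate and takes the value $1$. Likewise, $\zeta^i-1$ is bijective on $V(k)$ whenever $q_p\nmid i$. The shift is an isometry, and $\langle v,v\rangle=0$ for $v\in V(2)$.

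\section{Braces without fixed points}\label{sec:D}

By Lemma \ref{inner}, conjugation by an element of $\Fix(B)$ is an automorphism of a brace $B$. We therefore begin by removing fixed points.

\begin{lemma}\label{D}
Every $H$-brace $C$ with $\pi(C)\subseteq\pi$ is an $H$-invariant subbrace of an $H$-brace $D$ with $\pi(D)=\pi$ and the following properties.
\begin{itemize}
\item[(1)] $\Fix(D)=0$, and $(D,\circ)$ has trivial centre.
\item[(2)] For each $p\in\pi$ there is an element $z_p$ of order $q_p$ in $(D,\circ)$ such that $\lambda_{z_p}$ is the identity on $D_p$.
\item[(3)] If $C=0$, then $nD=0$, and for each $p\in\pi$ there is a left ideal of $D$ isomorphic to $V(p)$ on which $\lambda$ induces exactly the group generated by $\zeta$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Z$ and $Z'$ be copies of $\Z_n$ with trivial $H$-action, and put $C'=C\times Z\times Z'$. Let $e_p$ be the exponent of $C'_p$, and let $U=\bigoplus_{p\in\pi}V(e_p)$. We let $i\in Z$ act as $\zeta^i$ on each summand, and we let $C$, $Z'$ and $H$ act trivially. Put $C''=U\rtimes C'$.

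Let $T$ be the group of all maps $f:C'\to U$ such that $f-f(0)$ is additive. The group $\Gamma(C'')$ acts on $T$ through its quotient $\Gamma(C')$, by
\[
(\gamma f)(c)=\gamma f(\gamma^{-1}\cdot c).
\]
Conditions (T1)--(T3) hold for $C''$ with $M=U$, $b=0$ and $\nu(f,(u,c))=f(c)$. Let $D=B(C'',T,0,\nu)$. Then
\[
(D,+)=T\times U\times C',\qquad (D,\circ)\cong(T\times U)\rtimes(C',\circ).
\]
By \eqref{formulas}, for $g\in C'$ and $f_0\in T$ we have
\begin{equation}\label{lambdaD}
\lambda_g(f,u,c)=(gf,gu,\lambda_g(c)),\qquad \bar f_0*(f,u,c)=f_0(c)-f_0(0).
\end{equation}

A map in $T_p$ is unchanged when its argument is translated by an element of order $q_p$. So an element $z_p\in Z'$ of order $q_p$ acts trivially on $T_p$, and (2) follows from \eqref{lambdaD}. For the same reason, an element of $Z$ of order $q_p$ acts on $T_p$ only by shifting values. Hence $Z$ has no non-zero fixed point on $T\times U$.

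Since $U_p$ has an element of order $e_p$ for every $p$, the homomorphisms $(C',+)\to U$ separate points. If $(f,u,c)\in\Fix(D)$, the first formula in \eqref{lambdaD} gives $f=0$ and $u=0$, and the second gives $c=0$.

Suppose that $g\in C'$ acts trivially on $T$. Looking at constant maps, we see that it acts trivially on $U$. Then $f(g^{-1}\circ c)=f(c)$ for all $f$ and $c$, so $g=0$. Therefore a central element of $(D,\circ)$ lies in $T\times U$. It is fixed by $Z$, so it is trivial. This proves (1).

If $C=0$ then $e_p=p$ for all $p$, and the left ideals $U_p$ satisfy (3).
\end{proof}

\section{Simple braces without inner automorphisms}\label{sec:S}

Throughout this section $C$ and $D$ are as in Lemma \ref{D}, and $\Gamma=\Gamma(D)$.

Let $p\in\pi$ and let $0\neq c\in D_p$ have additive order $k$. Let $Z_p^*$ be the subgroup of $(D,\circ)$ generated by $z_p$, and let $z_p$ act on $V(k)$ as $\zeta$. We form the induced module
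\[
P(c)=\operatorname{Ind}_{Z_p^*}^{\Gamma}V(k)=\bigoplus_{\gamma\in\Gamma/Z_p^*}\gamma\otimes V(k),
\]
and call the displayed summands its \emph{blocks}. We declare distinct blocks to be orthogonal, and put
\[
b(\gamma\otimes v,\gamma\otimes w)=\langle v,w\rangle\,\lambda_\gamma(c).
\]
This is well defined by Lemma \ref{D}(2), and it is $\Gamma$-equivariant.

Let $P_p$ be the orthogonal sum of the modules $P(c)$ for $0\neq c\in D_p$. Let $T_p$ be the orthogonal sum of $|P_p|$ copies of $P_p$, and let $T$ be the orthogonal sum of the $T_p$. Taking $M=D$ and $\nu=0$, we define
\[
S=S(C)=B(D,T,b,0).
\]
Thus $D$ is an $H$-invariant left ideal of $S$, and the additive quotient $S/D$ is $T$. In particular, $\pi(S)=\pi(S/D)=\pi$. We shall use three properties of $T$.
\begin{itemize}
\item[(a)] The form $b$ is non-degenerate, and its values generate $(D,+)$.
\item[(b)] The group $(D,\circ)$ acts faithfully on each $T_p$. Indeed, the stabilizer of a block $1\otimes V(k)$ is $Z_p^*$, which acts faithfully on that block.
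\item[(c)] The group $(D,\circ)$ fixes no non-zero element of $T$, and the elements $gt-t$ with $g\in D$ generate $T$. Indeed, $\gamma z_p\gamma^{-1}\in(D,\circ)$ acts on the block $\gamma\otimes V(k)$ as $\zeta$.
\end{itemize}

The next proof adapts the simplicity argument of \cite[Section 3]{BCJO}, where the second factor is assumed to be simple already.

\begin{lemma}\label{Ssimple}
The brace $S$ is simple.
\end{lemma}

\begin{proof}
Let $I$ be an ideal containing a non-zero element $(u,d)$. If $u\neq0$, then $I$ contains $b(T,u)\neq0$ by \eqref{formulas} and (a). So in any case there is an element $0\neq g\in I\cap D$.

Let $0\neq c\in D_p$, and consider the block $Q=1\otimes V(k)$ in one copy of $P(c)$. Either $g$ moves $Q$ to another block, or $g$ acts on $Q$ as a non-trivial power of $\zeta$. In both cases $(g-1)Q$ projects onto $Q$. Since the form on $V(k)$ takes the value $1$, Remark \ref{ideals} gives $c\in I$. Hence $D\subseteq I$. Now Remark \ref{ideals} and (c) give $\overline T\subseteq I$, so $I=S$.
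\end{proof}

\begin{lemma}\label{Sinner}
We have $\In(S)=0$. In particular, $\Fix(S)=0$ and $\lambda$ is faithful on $S$.
\end{lemma}

\begin{proof}
Let $a=(v,c)\in\In(S)$, so that $x\mapsto x*a$ is additive. We apply this map to the identity $\bar t+\bar u=\overline{t+u}+b(t,u)$. Since $\bar t*a=-b(t,v)$ is additive in $t$, we obtain $b(t,u)*a=0$. By (a), $g*a=0$ for all $g\in D$. By \eqref{formulas}, this says that $(D,\circ)$ fixes $v$ and that $c\in\Fix(D)$. So $a=0$ by (c) and Lemma \ref{D}(1).

Lemma \ref{inner} now gives $\Fix(S)=0$. Thus the ideal $\ker\lambda$ is proper, and so it is zero.
\end{proof}

\begin{lemma}\label{Sorbits}
Let $\theta\in\Aut(S)$. If $\theta(x)$ lies in the $\lambda$-orbit of $x$ for all $p\in\pi$ and all $x\in S_p$, then $\theta=\id$.
\end{lemma}

\begin{proof}
The hypothesis gives $\theta(D_p)=D_p$ for all $p$. So $\theta(D)=D$, and $\theta$ induces an automorphism $\varphi$ of $S/D=T$. By \eqref{formulas} and (b), $\overline T$ is the kernel of the $\lambda$-action on $S/D$. Hence $\theta$ preserves $\overline T$, and $\theta(\bar t)=\overline{\varphi t}$. Lemma \ref{construction} yields
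\begin{equation}\label{semilinear}
\varphi(gt)=\theta(g)\varphi(t),\qquad \theta(b(t,u))=b(\varphi t,\varphi u)\qquad (g\in D,\ t,u\in T).
\end{equation}

The map $\varphi$ sends each element of $T_p$ into its $(D,\circ)$-orbit, so it preserves every $(D,\circ)$-submodule of $T_p$. In particular, it preserves the $|P_p|$ copies of $P_p$ and their diagonal. It therefore acts in the same way on all the copies. Consider an element of $T_p$ whose coordinates list all the elements of $P_p$. Some $a_p\in D$ agrees with $\varphi$ on this element, and hence on the whole of $T_p$.

By \eqref{semilinear} and (b), $\theta(g)=a_p\circ g\circ a_p^{-1}$ for all $g\in D$. As $(D,\circ)$ has trivial centre, $a=a_p$ is independent of $p$. By \eqref{semilinear} and (a), $\theta$ also agrees with $\lambda_a$ on $D$. In every brace,
\[
a\circ g\circ a^{-1}=\lambda_a(g+g*a^{-1}).
\]
Thus $g*a^{-1}=0$ for all $g\in D$, that is, $a^{-1}\in\Fix(D)=0$. So $\theta$ is the identity on $D$ and on $\overline T$, and these generate $(S,\circ)$.
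\end{proof}

\begin{lemma}\label{R}
Let $R=S(0)$. Then $pR_p=0$ for every $p\in\pi$. Moreover, $R$ has a left ideal isomorphic to $V(p)$ on which $\lambda$ induces exactly the group generated by $\zeta$.
\end{lemma}

\begin{proof}
By Lemma \ref{D}(3), $pD_p=0$ and so $pT_p=0$. For $(t,c)\in R_p$ we get $p(t,c)=\binom p2b(t,t)$. This is zero for odd $p$. It is zero for $p=2$ because $\langle v,v\rangle=0$ on $V(2)$. Since $\overline T$ acts trivially on $D$, the left ideals in Lemma \ref{D}(3) have the required property in $R$.
\end{proof}

\section{Simple braces with automorphism group $H$}\label{sec:main}

Let $C$ be an $H$-brace with $\pi(C)\subseteq\pi$. Let $R$ be the brace of Lemma \ref{R}; we ignore its $H$-action. Let $S=S(C\times\Z_n^{\,l})$, where $H$ acts trivially on $\Z_n^{\,l}$, and let $D$ be its left ideal from Section \ref{sec:S}. We put
\[
\Lambda=\Gamma(S),\qquad N=|\Lambda|,
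\]
and take $l$ so large that $N\geq\max\{20,\,2|R|\}$. The symbols $T$, $b$ and $\Gamma$ will be given new meanings.

\subsection{A wreath product}\label{sec:E}

The group $\Lambda$ acts freely on $X=\Lambda\times\{0,1\}$ by left multiplication. Let $W=\prod_{x\in X}R(x)$, where each $R(x)$ is a copy of $R$, and let $\Lambda$ act on $W$ by permuting the factors. Then
\[
E=W\rtimes S
\]
is an $H$-brace, and $\Gamma=\Gamma(E)=(W,\circ)\rtimes\Lambda$. For $w\in W$ and $\delta\in\Lambda$ we have
\[
\lambda_{w\delta}(w',s)=(\lambda_w(\delta w'),\lambda_\delta(s)),
\]
and the $S$-component of $w\delta\cdot(w',s)$ is $\delta\cdot s$. For $c=(w,s)\in E$, we call $w(x)$ the \emph{entry} of $c$ at $x$, and we put $\supp c=\{x\in X: w(x)\neq0\}$.

\begin{lemma}\label{E}
Every proper ideal of $E$ is contained in $W$. Every automorphism of $E$ preserves $S$ and permutes the factors $R(x)$.
\end{lemma}

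\begin{proof}
Let $J$ be an ideal of $W$ or of $E$, and suppose that $x\in\supp c$ for some $c\in J$. Since $\Fix(R)=0$, there is $r\in R(x)$ with $0\neq r*c\in J\cap R(x)$. As $R$ is simple, $R(x)\subseteq J$. In particular, the factors $R(x)$ are exactly the minimal ideals of $W$.

Now let $J$ be an ideal of $E$ containing an element $g\notin W$. Then $\lambda_g$ moves every factor $R(x)$. So for $0\neq r\in R(x)$, the element $g*r\in J$ has entry $-r$ at $x$. Hence $W\subseteq J$, and $J=E$ because $E/W\cong S$ is simple.

Thus $W$ is the unique maximal ideal of $E$. An automorphism preserves $W$, permutes its minimal ideals, and preserves the set $\{c\in E: W*c=0\}=S$.
\end{proof}

\subsection{The brace $B$}\label{sec:B}

List the elements of $\Lambda$ as $\delta_0=1,\delta_1,\dots,\delta_{N-1}$, and put
\[
X_j=\{(1,0),(\delta_1,1),\dots,(\delta_j,1)\}\qquad(1\leq j\leq N-1).
\]
For each $p\in\pi$ we choose:
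\begin{itemize}
\item non-zero elements $r_{p,1},\dots,r_{p,N-1}$ of $R_p$, such that every non-zero element of $R_p$ equals $r_{p,j}$ for some $j\geq N/2$;
\item an element $d_p\in D$ of additive order $p$;
\item a non-zero homomorphism $\chi_p:(S,+)\to\Z_p$ vanishing on $D$.
\end{itemize}
Let $m_{p,j}\in E$ be the element with support $X_j$, with entry $r_{p,j}$ at every point of $X_j$, and with $S$-component $d_p$. It has additive order $p$. The elements of
\[
\LL=\{\lambda_\gamma(m_{p,j})\,:\,\gamma\in\Gamma,\ p\in\pi,\ 1\leq j\leq N-1\}
\]
will be called \emph{labels}.

The label $m=\lambda_{w\delta}(m_{p,j})$ has order $p$, support $\delta X_j$ and $S$-component $\lambda_\delta(d_p)$. The support has $j+1$ points, and its only point in $\Lambda\times\{0\}$ is $(\delta,0)$. So $m$ determines $p$, $j$ and $\delta$, which we denote by $p(m)$, $j(m)$ and $\delta(m)$. We also put $x(m)=(\delta(m),1)$, and note that $x(m)\notin\supp m$. The labels have the following properties.
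\begin{itemize}
\item[(L1)] The labels with given $p$, $j$ and $\delta$ form one $\lambda$-orbit of $W$. They all have the same non-zero $S$-component.
\item[(L2)] Distinct labels generate distinct additive subgroups. Indeed, two labels generating the same subgroup have the same order and support, and hence the same non-zero $S$-component.
\item[(L3)] For every $x\in X$ and $0\neq r\in R_p$, some label $m$ with $j(m)\geq N/2$ has entry $r$ at $x$. This holds because each $X_j$ meets both $\Lambda$-orbits on $X$.
\end{itemize}

For a label $m$ of order $p$, let $V_m\subseteq R(x(m))$ be the copy of the left ideal $V(p)$ of Lemma \ref{R}, with its form. Then $V_m\cap\langle m\rangle=0$. For $\gamma\in\Gamma$, the map $\lambda_\gamma$ sends $V_m$ isometrically onto $V_{\lambda_\gamma(m)}$. Define
\[
\chi_m:E\to\Z_p,\qquad \chi_m(w,s)=\chi_p(\delta(m)^{-1}\cdot s).
\]
Then $\chi_{\lambda_\gamma(m)}(\gamma\cdot c)=\chi_m(c)$. The map $\xi_m=\chi_m-\chi_m(0)$ sends $(w,s)$ to $\chi_p(\lambda_{\delta(m)}^{-1}(s))$. So it is additive and non-zero, and it vanishes on the left ideal $M=W\times D$ of $E$.

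Let $T$ be the group of all families $t=(t_m)_{m\in\LL}$ with $t_m\in V_m$, and let $T_m\cong V_m$ be its summand indexed by $m$. The group $\Gamma$ acts on $T$ by $(\gamma t)_{\lambda_\gamma(m)}=\lambda_\gamma(t_m)$. By the previous paragraph, the maps
\[
b(t,u)=\sum_{m\in\LL}\langle t_m,u_m\rangle\, m,\qquad \nu(t,c)=\sum_{m\in\LL}\chi_m(c)\,t_m
\]
take values in $M$ and satisfy (T1)--(T3). We define
\[
B=B(E,T,b,\nu).
\]
For $t\in T_m$, formula \eqref{formulas} becomes
\begin{equation}\label{star}
\bar t*(u,c)=\xi_m(c)\,t_m-\langle t_m,u_m\rangle\,m.
\end{equation}

\begin{lemma}\label{large}
For $0\neq g\in E$, the subgroup $\{t\in T: gt=t\}$ has index greater than $|E|$ in $T$.
\end{lemma}

\begin{proof}
Every non-zero element of $R$ has a $\lambda$-orbit of size at least $2$. So the $W$-orbit of a label $m$ contains at least $2^{j(m)}$ labels that agree with $m$ at any one given point of its support.

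We claim that $\lambda_g$ moves at least $2^{N/2}$ labels. If $g\notin W$, then $\lambda_g$ changes $\delta(m)$ for every $m$, so it moves all the labels. If $g\in W$, choose $x\in\supp g$. Since $\lambda$ is faithful on $R$, the map $\lambda_{g(x)}$ moves an element $r$ of some $R_p$. It follows that $\lambda_g$ moves every label with entry $r$ at $x$, and the claim follows from (L3).

Along a cycle of $\lambda_g$ on $\LL$, a fixed element of $T$ is determined by one coordinate. A cycle of length $k\geq2$ thus contributes a factor at least $2^{k-1}\geq2^{k/2}$ to the index. So the binary logarithm of the index is at least $2^{N/2-1}$. On the other hand, $|E|=|R|^{2N}|S|\leq N^{2N+1}$, and $(2N+1)\log_2N<2^{N/2-1}$ for $N\geq20$.
\end{proof}

\begin{lemma}\label{Bsimple}
The brace $B$ is simple, and $\Fix(B)=0$.
\end{lemma}

\begin{proof}
If $u\neq0$, then \eqref{star} provides $t$ with $0\neq\bar t*(u,c)\in E$. Hence $\Fix(B)\subseteq\Fix(E)$, which is zero because $\Fix(R)=0$ and $\Fix(S)=0$. For the same reason, a non-zero ideal $I$ of $B$ contains an element $0\neq g\in E$.

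By Lemma \ref{large}, $u=gt-t\neq0$ for some $t\in T$. By Remark \ref{ideals}, $I$ contains $b(T,u)$, and so it contains a label. Labels do not lie in $W$, so $I\cap E=E$ by Lemma \ref{E}.

The factor $R(x(m))$ fixes the label $m$, and one of its elements acts on $T_m$ as $\zeta$. Since $\zeta-1$ is bijective, Remark \ref{ideals} gives $\overline{T_m}\subseteq I$ for every $m$. Therefore $I=B$.
\end{proof}

\subsection{The automorphisms of $B$}\label{sec:aut}

We first show that the data of the construction can be read off from the brace.

\begin{lemma}\label{recover}
Let $\theta\in\Aut(B)$. Then $\theta(E)=E$, and there is a permutation $m\mapsto m'$ of $\LL$ such that
\[
\theta(\langle m\rangle)=\langle m'\rangle,\qquad\theta(V_m)=V_{m'}.
\]
If $\theta$ is the identity on $E$, then $\theta=\id$.
\end{lemma}

\begin{proof}
The group $\theta(\overline T)$ is abelian, and it meets $\overline T$ in a subgroup of index at most $|E|$ in $\overline T$. If $\bar t\circ g\in\theta(\overline T)$ with $g\in E$, then $g$ centralizes this intersection. So $g=0$ by Lemma \ref{large}. Thus $\theta(\overline T)=\overline T$, and we can write $\theta(\bar t)=\overline{\varphi t}$ with $\varphi\in\Aut(T)$. By \eqref{formulas},
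\[
b(\varphi t,\varphi u)=\theta(b(t,u)).
\]

The subgroup $b(t,T)$ is the sum of the subgroups $\langle m\rangle$ with $t_m\neq0$. By (L2), it has prime order exactly when $t$ is a non-zero element of a single $T_m$, and then it equals $\langle m\rangle$. Hence there is a permutation $m\mapsto m'$ of $\LL$ with $\varphi(T_m)=T_{m'}$ and $\theta(\langle m\rangle)=\langle m'\rangle$.

By \eqref{star}, the elements $\bar t*y$ with $t\in T_m$ and $y\in B$ generate the additive subgroup $A_m=V_m\oplus\langle m\rangle$. So $\theta(A_m)=A_{m'}$. Let $K_m=\{a\in B:\lambda_a(m)=m\}$. Since $\theta(m)$ generates $\langle m'\rangle$, we also have $\theta(K_m)=K_{m'}$.

The group $\overline T$ acts trivially on $M$, so $K_m$ preserves $V_m$. Moreover, $K_m$ contains $R(x(m))$, and hence an element acting on $V_m$ as $\zeta$. Therefore the elements $a*y$ with $a\in K_m$ and $y\in A_m$ generate exactly $V_m$. This gives $\theta(V_m)=V_{m'}$. By \eqref{star} and the non-degeneracy of the forms,
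\[
E=\{y\in B\,:\,\overline{T_m}*y\subseteq V_m\text{ for all }m\in\LL\},
\]
and so $\theta(E)=E$.

Finally, suppose that $\theta$ is the identity on $E$. Then $m'=m$ for all $m$. Let $t\in T_m$, and choose $c\in E$ with $\xi_m(c)=1$. By \eqref{star},
\[
t_m=\theta(\bar t*c)=\overline{\varphi t}*c=(\varphi t)_m.
\]
So $\varphi=\id$, and $\theta=\id$.
\end{proof}

\begin{proposition}\label{autB}
The action of $H$ on $B$ defines an isomorphism $H\to\Aut(B)$.
\end{proposition}

\begin{proof}
The action is faithful, because $H$ permutes the factors $R(x)$ freely. Let $\theta\in\Aut(B)$. By Lemmas \ref{recover} and \ref{E}, $\theta$ preserves $S$, and there is a permutation $\rho$ of $X$ with $\theta(R(x))=R(\rho x)$. For every label $m$, Lemma \ref{recover} gives
\begin{equation}\label{supports}
\supp m'=\rho(\supp m),\qquad x(m')=\rho(x(m)),\qquad p(m')=p(m),\qquad j(m')=j(m).
\end{equation}
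The points $x(m)$ make up $\Lambda\times\{1\}$, so $\rho$ preserves this set and its complement. Write $\rho(1,1)=(\delta,1)$.

For $m=m_{p,j}$ we get $\delta(m')=\delta$, and so $\rho(X_j)=\delta X_j$. Taking $j=1,\dots,N-1$ in turn shows that $\rho(\delta_j,1)=(\delta\delta_j,1)$. Hence $\delta(m')=\delta\,\delta(m)$ for every label $m$. Comparing the points of the supports that lie in $\Lambda\times\{0\}$, we find that $\rho(\varepsilon,0)=(\delta\varepsilon,0)$ for all $\varepsilon\in\Lambda$. Thus $\rho$ is left multiplication by $\delta$.

For $s\in S$ we have $\lambda_{\theta(s)}=\theta\lambda_s\theta^{-1}$. Comparing the induced permutations of $X$ gives $\theta(s)=\delta s\delta^{-1}$ in $\Lambda$. If $\delta=ah$ with $a\in S$ and $h\in H$, this reads
\[
\theta(s)=a\circ h(s)\circ a^{-1}.
\]
Both $\theta$ and $h$ are additive, so $a\in\In(S)$. By Lemma \ref{Sinner}, $a=0$. After replacing $\theta$ by $h^{-1}\theta$, we may assume that $\rho=\id$ and that $\theta$ is the identity on $S$.

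Now \eqref{supports} and (L1) show that $m'$ lies in the $W$-orbit of $m$. The element $\theta(m)$ is a multiple of $m'$ with the same non-zero $S$-component, so $\theta(m)=m'$. By (L3), the restriction of $\theta$ to $R(x)$ therefore sends every element of every $R_p$ into its $\lambda$-orbit. By Lemma \ref{Sorbits}, this restriction is the identity for every $x$. So $\theta$ is the identity on $E$, and $\theta=\id$ by Lemma \ref{recover}.
\end{proof}

Since $l$ can be taken arbitrarily large, Lemma \ref{Bsimple} and Proposition \ref{autB} prove our main result.

\begin{theorem}\label{main}
Let $H$ be a finite group acting by automorphisms on a finite brace $C$. Let $\pi$ be a finite set of at least two primes containing $\pi(C)$. Then there are arbitrarily large finite simple braces $B$ such that:
\begin{itemize}
\item[(1)] $C$ is a subbrace of $B$, $\pi(B)=\pi$ and $\Fix(B)=0$;
\item[(2)] the action of $H$ on $C$ extends to an isomorphism $H\to\Aut(B)$.
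\end{itemize}
In particular, taking $C=0$, every finite group is the automorphism group of infinitely many pairwise non-isomorphic finite simple braces.
\end{theorem}

\begin{remark}
The brace $B$ defines the non-degenerate involutive solution $r(x,y)=(\lambda_x(y),\lambda_{\lambda_x(y)}^{-1}(x))$, see \cite{CJO}. The automorphism group of this solution is also $H$. Indeed, an automorphism $f$ of $(B,r)$ satisfies $f\lambda_xf^{-1}=\lambda_{f(x)}$. Since $\lambda$ is faithful, $f$ preserves $\circ$. It then preserves $x+y=x\circ\lambda_x^{-1}(y)$ as well.
\end{remark}

\section{An application to skew braces with trivial automorphism group}\label{sec:rigid}

We first check that the condition $|\pi|\geq2$ in Theorem \ref{main} is necessary. Results of this kind appear in \cite{Tsang}. We include the short argument for completeness and do not claim it as new.

\begin{lemma}\label{primepower}
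A skew brace $A$ of prime power size greater than $2$ has a non-trivial automorphism.
\end{lemma}

\begin{proof}
Let $|A|=p^k$. If $k=1$ then $\lambda$ is trivial, and $x\mapsto-x$ is such an automorphism. Let $k>1$. The $p$-group $(A,\circ)$ fixes an element $a$ of order $p$ in the centre of $(A,+)$. Then $a\circ x\circ a^{-1}=\lambda_a(x)$ for all $x$, so $\lambda_a\in\Aut(A)$. We may therefore assume that $\lambda_a=\id$.

The group $(A,\circ)$ also fixes a non-zero additive homomorphism $\chi:A/\langle a\rangle\to\Z_p$. The map $\theta(x)=x+\chi(x)a$ is a non-trivial additive automorphism which commutes with every $\lambda_y$. Since $\theta(x)=x\circ(\chi(x)a)$, we have $\lambda_{\theta(x)}=\lambda_x$. Hence $\theta\in\Aut(A)$.
\end{proof}

\begin{corollary}
The following are equivalent for a finite set $\pi$ of primes:
\begin{itemize}
\item[(i)] $|\pi|\geq2$;
\item[(ii)] some skew brace $A$ with $|A|>2$ and $\pi(A)=\pi$ has trivial automorphism group;
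\item[(iii)] every finite group is the automorphism group of a simple brace $B$ with $\pi(B)=\pi$.
\end{itemize}
\end{corollary}

\begin{proof}
Theorem \ref{main} shows that (i) implies (ii) and (iii). Lemma \ref{primepower} shows that (ii) implies (i). A simple brace of prime power size has prime size \cite[Corollary on p.~166]{Rump}, and so its automorphism group is cyclic. Thus (iii) implies (i).
\end{proof}

We now allow arbitrary additive groups. A sub-skew brace $A$ of $A'$ is a \emph{retract} if some homomorphism $A'\to A$ is the identity on $A$. The next lemma uses the construction of skew braces from exact factorizations of groups, as in \cite{SV}.

\begin{lemma}\label{skewinner}
Every skew brace $A$ is a retract of a skew brace $A'$ with $\In(A')=0$.
\end{lemma}

\begin{proof}
The simple group $L=PSL_2(11)$ has order $660$. It has a non-abelian subgroup $P$ of order $55$ and a subgroup $Q\cong A_4$, so $L=PQ$. The centralizer of a non-identity element of $\Aut(L)=PGL_2(11)$ is cyclic or dihedral. Hence $P$ and $Q$ have trivial centralizers in $\Aut(L)$.

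Let $Y=(A,+)\rtimes_\lambda(A,\circ)$ act on $L^Y$ by permuting the factors regularly. Let $A'$ be the normal subgroup $L^Y\rtimes(A,+)$ of $L^Y\rtimes Y$, written additively. Conjugation by $g\in(A,\circ)$ gives an automorphism $\mu_g$ of $A'$ that extends $\lambda_g$. The subgroups $P^Y$ and $Q^Y$ are $Y$-invariant, so the maps
\[
x\mapsto u+g+\mu_g(x)+v\qquad(u\in P^Y,\ v\in Q^Y,\ g\in A)
\]
form a subgroup $G$ of $\Hol(A')$ of order at most $|A'|$. It is transitive because $L=PQ$, so it is regular. In the resulting skew brace, the inclusion of $A$ and the projection $A'\to A$ are homomorphisms.

Suppose that $x\mapsto y+\alpha(x)$ centralizes $G$. Commuting with the right translations by $Q^Y$ means that $\alpha$ fixes $Q^Y$ pointwise. So $\alpha$ preserves the normal closure $L^Y$ of $Q^Y$, preserves each simple factor, and is the identity on each of them. Since $L^Y$ is normal and has trivial centralizer in $A'$, we get $\alpha=\id$.

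Commuting with the left translations by $P^Y$ now means that $y$ centralizes $P^Y$. Then $y$ normalizes each factor, so $y\in L^Y$, and hence $y=0$. By Lemma \ref{inner}, $\In(A')=0$.
\end{proof}

\begin{theorem}
Every finite skew brace is a retract of a finite skew brace with trivial automorphism group.
\end{theorem}

\begin{proof}
By Lemma \ref{skewinner}, it is enough to treat a skew brace $A$ with $\In(A)=0$. Theorem \ref{main} gives a simple brace $B$ with $|B|>|A|$ and $\Fix(B)=0$, together with an isomorphism $a\mapsto\alpha_a$ from $(A,\circ)$ onto $\Aut(B)$. Then $A$ is a retract of $F=B\rtimes A$.

Let $\theta\in\Aut(F)$. The projection of $\theta(B)$ to $A$ is zero, because $B$ is simple and larger than $A$. So $\theta(B)=B$, and $\theta$ also preserves $A=\{x\in F: B*x=0\}$. Write $\theta|_B=\alpha_a$. For $x\in A$,
\[
\alpha_{\theta(x)}=\alpha_a\alpha_x\alpha_a^{-1}=\alpha_{a\circ x\circ a^{-1}}.
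\]
Thus $\theta(x)=a\circ x\circ a^{-1}$, and $a\in\In(A)=0$. So $\theta$ is the identity on $A$ and on $B$, and hence on $F$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bachiller}
D.~Bachiller.
\newblock Extensions, matched products, and simple braces.
\newblock {\em J. Pure Appl. Algebra}, 222(7):1670--1691, 2018.

\bibitem{BCJ}
D.~Bachiller, F.~Ced\'o, and E.~Jespers.
\newblock Solutions of the Yang--Baxter equation associated with a left brace.
\newblock {\em J. Algebra}, 463:80--102, 2016.

\bibitem{BCJO}
D.~Bachiller, F.~Ced\'o, E.~Jespers, and J.~Okni\'nski.
\newblock Asymmetric product of left braces and simplicity; new solutions of the Yang--Baxter equation.
\newblock {\em Commun. Contemp. Math.}, 21(8):1850042, 2019.

\bibitem{CCS}
F.~Catino, I.~Colazzo, and P.~Stefanelli.
\newblock Regular subgroups of the affine group and asymmetric product of radical braces.
\newblock {\em J. Algebra}, 455:164--182, 2016.

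\bibitem{CJO}
F.~Ced\'o, E.~Jespers, and J.~Okni\'nski.
\newblock Braces and the Yang--Baxter equation.
\newblock {\em Comm. Math. Phys.}, 327(1):101--116, 2014.

\bibitem{abundance}
F.~Ced\'o, E.~Jespers, and J.~Okni\'nski.
\newblock An abundance of simple left braces with abelian multiplicative Sylow subgroups.
\newblock {\em arXiv:1807.06408}, 2018.

\bibitem{everyabelian}
F.~Ced\'o, E.~Jespers, and J.~Okni\'nski.
\newblock Every finite abelian group is a subgroup of the additive group of a finite simple left brace.
\newblock {\em arXiv:2001.08905}, 2020.

\bibitem{Drinfeld}
V.~G. Drinfeld.
\newblock On some unsolved problems in quantum group theory.
\newblock In {\em Quantum groups (Leningrad, 1990)}, volume 1510 of {\em Lecture Notes in Math.}, pages 1--8. Springer, Berlin, 1992.

\bibitem{Frucht}
R.~Frucht.
\newblock Herstellung von Graphen mit vorgegebener abstrakter Gruppe.
\newblock {\em Compositio Math.}, 6:239--250, 1939.

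\bibitem{GV}
L.~Guarnieri and L.~Vendramin.
\newblock Skew braces and the Yang--Baxter equation.
\newblock {\em Math. Comp.}, 86(307):2519--2534, 2017.

\bibitem{Rump}
W.~Rump.
\newblock Braces, radical rings, and the quantum Yang--Baxter equation.
\newblock {\em J. Algebra}, 307(1):153--170, 2007.

\bibitem{SV}
A.~Smoktunowicz and L.~Vendramin.
\newblock On skew braces (with an appendix by N.~Byott and L.~Vendramin).
\newblock {\em J. Comb. Algebra}, 2(1):47--86, 2018.

\bibitem{Tsang}
C.~Tsang.
\newblock On the triviality and non-triviality of the automorphism group of a skew brace.
\newblock {\em arXiv:2603.17276}, 2026.

\bibitem{qp3}
Skew braces with trivial automorphism group.
\newblock Preprint, {\em arXiv:2612.21389}, 2026.

\end{thebibliography}

\end{document}
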